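\documentclass[final,1p,times]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}

\begin{frontmatter}

\title{Exact $\Lambda$CDM dynamics from the fractional Newtonian action of order $2/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Newtonian action weighted by the kernel $[(\bar t-\tau)/\tau_0]^{\alpha-1}$ is known to reproduce the epochs of $\Lambda$CDM cosmology asymptotically, once a suitable potential is added to Newton's. We show that the correspondence can be made exact with no added potential. The kernel also acts on the orbits and atoms that serve as rods and clocks, and in their units its whole effect is a cosmological term. For $\alpha=2/3$ this term is the positive constant $\Lambda=4/(3\tau_0^2)$. The model is then equivalent to Newtonian $\Lambda$CDM dynamics at all times and for all initial data, including nonlinear clustering. Allowing arbitrary central potentials and arbitrary time-dependent changes of spatial coordinates, we prove that no other order $\alpha\neq1$ has this property. For every $0<\alpha<1$ the flat universe ends in accelerated expansion, with $w\to-1/[3(1-\alpha)]$. Finally, we show that every smooth expansion history is produced exactly by some positive kernel. For radiation, matter and $\Lambda$ we construct a kernel whose order runs from $2$ at the big bang to $2/3$ in the far future.
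\end{abstract}

\begin{keyword}
Fractional dynamics \sep Measure-based dynamics \sep Newtonian cosmology \sep Cosmological constant \sep Structure formation \sep $\Lambda$CDM model
\end{keyword}

\end{frontmatter}

\section{Introduction}
\label{Intro}

Since the work of Milne and McCrea \cite{Milne}, it has been known that a ball of Newtonian dust obeys the Friedmann equation of a matter-dominated universe. The same dynamics governs the growth of structure well inside the horizon. It does not give accelerated expansion or a radiation era. For acceleration one normally adds a repulsive force proportional to distance, whose coefficient is the cosmological constant \cite{GibbonsPatricot}.

Rasouli \cite{R1} has proposed to trace these effects to the integration measure of the action, in the spirit of fractal spacetimes \cite{Calcagni1} and fractional action principles \cite{FALVA}. In that model the Lagrangian is multiplied by a power-law kernel of order $\alpha$, and a potential $\Phi_\alpha$ is added to Newton's. The added potential contains a term in $a^{-2}$ and a term in $a^2$, switched on by two window functions, with six constants in all. The radiation, matter and de Sitter expansion laws are recovered in their respective limits, and the range $0.8\lesssim\alpha\lesssim1.2$ is inferred. Later papers treat inflation \cite{R2}, linear perturbations in the matter era \cite{R3} and weak-field tests \cite{R4}. Throughout this work the late acceleration is supplied by the $a^2$ term. The growth equation of Ref.~\cite{R3} has the standard form only when $\alpha=1$.

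These results leave four questions open.
\begin{enumerate}
\item Can the kernel alone generate a cosmological constant?
\item Can the agreement with $\Lambda$CDM be exact, through the transition between epochs and for inhomogeneities of any amplitude?
\item Which orders and potentials allow such an agreement?
\item Can the radiation era also be obtained from the measure?
\end{enumerate}

We answer all four. Our starting point is that Refs.~\cite{R1,R2,R3,R4} identify the coordinates in the action with measured lengths and times. However, the kernel changes the size and period of bound systems, so these coordinates are not what rods and clocks governed by the same action record. Our main result is the following.
\begin{quote}
\emph{In the units of its own rods and clocks, the fractional action with $\alpha=2/3$ and $\Phi_\alpha=0$ is exactly Newtonian gravity with a positive cosmological constant. No other choice of $\alpha\ne1$ and of central potentials is equivalent to Newtonian gravity with a cosmological constant.}
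\end{quote}

The change of variables that we use is of a classical type. Joint rescalings of length and time were applied to the two-body problem with variable mass by Mestschersky \cite{Mest}; see also \cite{Berkovich}. They were extended to many bodies and to quantum mechanics with a varying Newton constant \cite{DGH}. The closest earlier work is that of Gibbons and Patricot \cite{GibbonsPatricot} and Gibbons \cite{Gibbons}, who showed that such maps trade a varying $G$ for a cosmological term. The same rescaling turns the comoving $n$-body equations into those of a damped static system \cite{BJM}. That shrinking rods are equivalent to expanding distances is familiar from Refs.~\cite{Dicke,Wetterich}. In a different approach, a $\Lambda$CDM background was obtained from a prescribed anti-friction force in kinetic theory \cite{Zimdahl}. Our contribution is the exact result for the fractional action, the proof of its uniqueness, the equation of state at the other orders, and the construction of kernels for arbitrary histories.

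Section~\ref{Action} introduces the action and finds the measured variables. Section~\ref{Corr} proves the main result. Section~\ref{Sol} gives the exact cosmological solutions and treats $\alpha\ne2/3$. Section~\ref{Unified} constructs a single kernel for radiation, matter and $\Lambda$. Section~\ref{Concl} summarizes the results and states their limits.

\section{Fractional Newtonian action and measured variables}
\label{Action}

Consider $n$ particles with masses $m_i$ and charges $e_i$, and the action
\begin{equation}\label{S}
S=\int v(\tau)\Big[\frac12\sum_i m_i|\dot{\mathbf r}_i|^2-V(\mathbf r)\Big]d\tau,
\qquad
V(\mathbf r)=\sum_{i<j}\frac{e_ie_j-Gm_im_j}{|\mathbf r_i-\mathbf r_j|}.
\end{equation}
A dot denotes $d/d\tau$, and the kernel $v$ is smooth and positive on an open interval. The charges are included only in order to discuss atoms. The kernel of Ref.~\cite{R1} is
\begin{equation}\label{kernel}
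v=x^{\alpha-1},\qquad x\equiv\frac{\bar t-\tau}{\tau_0},\qquad \alpha>0 .
\end{equation}
We omit the constant prefactor $1/\Gamma(\alpha)$, which can be absorbed in $\tau_0$. The equations of motion are
\begin{equation}\label{eom}
m_i(\ddot{\mathbf r}_i+\gamma\,\dot{\mathbf r}_i)=-\nabla_iV(\mathbf r),\qquad \gamma\equiv\dot v/v .
\end{equation}
For the kernel \eqref{kernel}, written in terms of $t=\bar t-\tau$, these are the equations of Ref.~\cite{R1} with no added potential.

\subsection{The kernel as a cosmological term}

Define
\begin{equation}\label{map}
\mathbf X_i=v^2\,\mathbf r_i,\qquad dT=v^3\,d\tau .
\end{equation}
Let a prime denote $d/dT$, and put $b\equiv v^2$ and $h\equiv b'/b$. Since $b'=2\gamma/v$, any trajectory satisfies
\begin{equation}\label{kin}
\mathbf X'=\frac{\dot{\mathbf r}}{v}+h\,\mathbf X,
\qquad
\mathbf X''=\frac{\ddot{\mathbf r}+\gamma\,\dot{\mathbf r}}{v^4}+\frac{\Lambda_v}{3}\,\mathbf X,
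\end{equation}
where
\begin{equation}\label{Lv}
\frac{\Lambda_v}{3}\equiv\frac{b''}{b}=h'+h^2=\frac{2(\dot\gamma-\gamma^2)}{v^6}.
\end{equation}
The potential is homogeneous of degree $-1$, so $(\nabla_iV)(\mathbf r)=v^4(\nabla_iV)(\mathbf X)$. Equation \eqref{eom} is therefore equivalent to
\begin{equation}\label{NH}
m_i\mathbf X_i''=-\nabla_iV(\mathbf X)+\frac{\Lambda_v}{3}\,m_i\mathbf X_i .
\end{equation}
The friction has gone, and $G$, $m_i$ and $e_i$ are constant. The kernel survives only as the cosmological term $\Lambda_v$, which has the dimension of an inverse time squared. Equation \eqref{NH} can also be deduced from the transformation law of Ref.~\cite{Gibbons}. Indeed, in the time $\sigma=\int d\tau/v$ the gravitational part of \eqref{S} is a standard action with Newton constant $Gv^2$.

The same reduction holds in quantum mechanics. Canonical quantization of \eqref{S}, as for the Caldirola--Kanai action \cite{CK}, gives
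\begin{equation}
i\hbar\,\partial_\tau\psi=\Big[-\sum_i\frac{\hbar^2}{2m_iv}\nabla^2_{\mathbf r_i}+vV(\mathbf r)\Big]\psi .
\end{equation}
Write $\psi=b^{3n/2}\chi(T,\mathbf X)$, $\mathbf P_i=-i\hbar\nabla_{\mathbf X_i}$ and $I=\sum_im_i|\mathbf X_i|^2$. Dividing by $v^3$ and completing the square, we find
\begin{equation}
i\hbar\,\partial_T\chi=\Big[\sum_i\frac{(\mathbf P_i+m_ih\mathbf X_i)^2}{2m_i}+V(\mathbf X)-\frac{h^2}{2}I\Big]\chi .
\end{equation}
The substitution $\chi=e^{-ihI/2\hbar}\Psi$ removes the shift of the momenta and adds $-h'I/2$ to the bracket. Hence
\begin{equation}\label{Schr}
i\hbar\,\partial_T\Psi=\Big[\sum_i\frac{\mathbf P_i^2}{2m_i}+V(\mathbf X)-\frac{\Lambda_v}{6}I\Big]\Psi ,
\end{equation}
and the map $\psi\mapsto\Psi$ is unitary.

\subsection{Rods and clocks}
\label{Rods}

A length is measured by comparison with the size of a bound system, and a time by counting its cycles. Equations \eqref{NH} and \eqref{Schr} show that planets and atoms obey their usual laws in the variables $(T,\mathbf X)$. The only change is a tidal force, of relative size $\Lambda_v/\omega^2$ for a system of frequency $\omega$. In the coordinates $(\tau,\mathbf r)$, by contrast, their sizes scale as $v^{-2}$ and their periods as $v^{-3}$.

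When $\Lambda_v$ is constant, no approximation is involved. Two neutral bodies then have circular orbits with constant separation $|\mathbf X_1-\mathbf X_2|=R$ and constant frequency $\omega$, where
\begin{equation}
\omega^2=\frac{G(m_1+m_2)}{R^3}-\frac{\Lambda_v}{3}.
\end{equation}
The number of revolutions between two instants is $\omega\,\Delta T/2\pi$. The ratio of any distance to the size of the orbit is $|\Delta\mathbf X|/R$. Both numbers are the same whichever set of variables is used to compute them. We therefore call $(T,\mathbf X)$ the \emph{measured variables}.

\section{Exact correspondence between fractional Newtonian and $\Lambda$CDM dynamics}
\label{Corr}

\subsection{The order $\alpha=2/3$}

For the kernel \eqref{kernel} we have $\gamma=(1-\alpha)/(\bar t-\tau)$, and \eqref{Lv} gives
\begin{equation}\label{Lalpha}
\Lambda_v=\frac{6\alpha(1-\alpha)}{\tau_0^2}\;x^{4-6\alpha}.
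\end{equation}
This vanishes at $\alpha=1$, as the Newtonian limit requires. At $\alpha=2/3$ the exponent vanishes instead, and
\begin{equation}\label{Lambda}
\Lambda_v=\Lambda\equiv\frac{4}{3\tau_0^2},\qquad
h=\frac{2}{3\tau_0},\qquad
T=\tau_0\ln\frac{\bar t}{\bar t-\tau}.
\end{equation}
Together with \eqref{NH}, this proves the first half of the main result.

\medskip\noindent
\emph{For $\alpha=2/3$ and any number of particles, the map \eqref{map} is a bijection between the solutions of the fractional equations \eqref{eom} and those of Newton's equations with the cosmological constant $\Lambda=4/(3\tau_0^2)$.}
\medskip

The integration range $0<\tau<\bar t$ of the fractional action corresponds to the whole half-line $0<T<\infty$. Equation \eqref{NH} is invariant under $T\to-T$, so the statement also holds if $t=\bar t-\tau$ is taken to run forward, as in Ref.~\cite{R1}.

The value $2/3$ is the exponent in Kepler's third law. The scaling $t\to\lambda t$, $\mathbf r\to\lambda^{2/3}\mathbf r$ multiplies the action by $\lambda^{\alpha-2/3}$, so it leaves the action invariant only at this order. There it acts as a translation of $T$. Its Noether charge is the energy of \eqref{NH}, which by \eqref{kin} is
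\begin{equation}\label{energy}
E=\frac{1}{v^2}\Big[\frac12\sum_im_i|\dot{\mathbf r}_i|^2+V(\mathbf r)\Big]+\frac{2v}{3\tau_0}\sum_im_i\,\mathbf r_i\cdot\dot{\mathbf r}_i .
\end{equation}
Unlike the conserved quantity of Ref.~\cite{R1}, this contains no integral over the past. In the time $\sigma$, the order $2/3$ corresponds to $Gv^2\propto|\sigma|^{-1/2}$, which is one of Mestschersky's integrable mass laws \cite{Mest,Berkovich}.

\subsection{Uniqueness of the order, the potential and the variables}
\label{Unique}

We now allow any kernel, any radial pair potential $\phi$ and any radial one-body potential $\Phi$, the latter two smooth away from the origin:
\begin{equation}\label{gen}
\ddot{\mathbf r}_i+\gamma\,\dot{\mathbf r}_i=-\nabla\Phi(\mathbf r_i)-\sum_{j\ne i}m_j\nabla\phi(\mathbf r_i-\mathbf r_j).
\end{equation}
An added fractional potential may be placed in either $\Phi$ or $\phi$. We also allow any smooth change of variables $\mathbf X=\mathbf F(\tau,\mathbf r)$, $dT=N(\tau)\,d\tau$, defined for $\mathbf r\neq0$, with $N>0$ and invertible spatial Jacobian $D\mathbf F$. The same map is applied to every particle.

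\medskip\noindent
\emph{Suppose that this map takes all one-body and two-body solutions of \eqref{gen} to solutions of Newton's equations with constant $G>0$ and some cosmological term $\Lambda(T)$. Then there are constants $\lambda,\nu>0$ and $k$, and a constant orthogonal matrix $\mathsf R$, such that}
\begin{equation}\label{rig1}
\mathbf F=\lambda v^2\,\mathsf R\,\mathbf r+\mathbf c(\tau),\qquad N=\nu v^3,
\end{equation}
\emph{and, up to additive constants in the potentials,}
\begin{equation}\label{rig2}
\phi=-\frac{\nu^2}{\lambda^3}\frac{G}{|\mathbf r|},\qquad
\Phi=-\frac k2|\mathbf r|^2,\qquad
\nu^2\Lambda=\Lambda_v+\frac{3k}{v^6}.
\end{equation}

To prove this, take first one particle. Its position and velocity at any instant are arbitrary, and the chain rule gives
\begin{equation}\label{chain}
N^2\mathbf X''=D^2\mathbf F(\dot{\mathbf r},\dot{\mathbf r})
+\Big[2\,\partial_\tau D\mathbf F-\Big(\gamma+\frac{\dot N}{N}\Big)D\mathbf F\Big]\dot{\mathbf r}
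+\partial_\tau^2\mathbf F-\frac{\dot N}{N}\partial_\tau\mathbf F-D\mathbf F\,\nabla\Phi .
\end{equation}
This must equal $N^2\Lambda\mathbf F/3$, which does not depend on the velocity. The quadratic term therefore vanishes, so $\mathbf F=\mathsf B(\tau)\mathbf r+\mathbf c(\tau)$. The linear term also vanishes, so $\mathsf B=\sqrt{vN}\,\mathsf B_0$ with $\mathsf B_0$ constant and invertible.

Next take two particles with separation $\mathbf r$, and subtract the one-body identity from the equation of the first. What remains is $N^{-2}\mathsf B\nabla\phi(\mathbf r)=G\,\mathsf B\mathbf r/|\mathsf B\mathbf r|^3$, that is,
\begin{equation}
\nabla\phi(\mathbf r)=G\Big(\frac{N}{v^3}\Big)^{1/2}\frac{\mathbf r}{|\mathsf B_0\mathbf r|^3}.
\end{equation}
The left side does not depend on $\tau$, so $N/v^3$ is constant. Since $\phi$ is radial, $|\mathsf B_0\mathbf r|$ depends only on $|\mathbf r|$, so $\mathsf B_0$ is a multiple of an orthogonal matrix. This gives \eqref{rig1} and the form of $\phi$.

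By \eqref{kin}, the one-body identity now reads
\begin{equation}
\frac{\lambda}{\nu^2}\,\mathsf R\Big[\frac{\Lambda_v}{3}v^2\mathbf r-\frac{\nabla\Phi}{v^4}\Big]+\mathbf c''=\frac\Lambda3\big(\lambda v^2\mathsf R\,\mathbf r+\mathbf c\big).
\end{equation}
Its part odd in $\mathbf r$ is $\nabla\Phi=-\frac13v^6(\nu^2\Lambda-\Lambda_v)\,\mathbf r$. The coefficient of $\mathbf r$ cannot depend on $\tau$. Calling it $-k$ completes the proof of \eqref{rig2}.

The even part is $\mathbf c''=\Lambda\mathbf c/3$. The measured variables are thus unique up to constant units, an orthogonal transformation and the choice of a freely falling origin. In particular, if $(\tau,\mathbf r)$ themselves are regarded as measured, then \eqref{rig1} allows an exact correspondence only for a constant kernel.

For the power-law kernel, \eqref{Lalpha} and \eqref{rig2} give
\begin{equation}\label{twopowers}
\nu^2\Lambda=\frac{6\alpha(1-\alpha)}{\tau_0^2}\,x^{4-6\alpha}+3k\,x^{6-6\alpha}.
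\end{equation}
The two exponents differ, so the sum is constant only if each term is. This leaves exactly two cases:
\begin{itemize}
\item $\alpha=1$ with any $k$, where the measure is trivial and $\Lambda$ is inserted as a potential;
\item $\alpha=2/3$ with $k=0$, where $\Lambda$ comes from the measure and is necessarily positive.
\end{itemize}
This proves the second half of the main result.

\subsection{General kernels with a de Sitter future}
\label{dS}

The order $2/3$ is also forced when no power law is assumed.

\medskip\noindent
\emph{Let $v$ be any kernel for which $T$ extends to $+\infty$ and $\Lambda_v\to\Lambda>0$. Define $\tau_0$ by $\Lambda=4/(3\tau_0^2)$. Then either $\tau$ tends to a finite limit $\bar t$ and $v\sim[(\bar t-\tau)/\tau_0]^{-1/3}$, or $\tau\to\infty$ and $v\sim(\tau/\tau_0)^{-1/3}$.}
\medskip

Put $H_\Lambda=2/(3\tau_0)$ and fix $0<\eta<H_\Lambda$. At late times the equation $h'=\Lambda_v/3-h^2$ gives, for some $C>0$,
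\begin{equation}
h'\le-Ch^2\quad\text{if } |h|\ge H_\Lambda+\eta,\qquad\quad
h'\ge CH_\Lambda^2\quad\text{if } |h|\le H_\Lambda-\eta .
\end{equation}
If $h\le-H_\Lambda-\eta$ at such a time, then $h$ diverges at finite $T$, which is impossible because $b$ is smooth and positive. If $h\ge-H_\Lambda+\eta$ at such a time, then $h$ enters $[H_\Lambda-\eta,H_\Lambda+\eta]$ and stays there. Otherwise $h$ remains within $\eta$ of $-H_\Lambda$. Since $\eta$ is arbitrary, $h\to\pm H_\Lambda$, and so
\begin{equation}
\frac{d}{d\tau}v^{-3}=-\frac32h\;\longrightarrow\;\mp\frac1{\tau_0}.
\end{equation}
For the upper sign, $v^{-3}$ decays exponentially in $T$ and $\tau=\int v^{-3}dT$ converges. For the lower sign, $\tau\to\infty$. Integration gives the two stated forms.

\section{Exact solutions and the $\Lambda$CDM epochs}
\label{Sol}

Consider a homogeneous ball of neutral dust with mass $M$ and coordinate radius $a(\tau)$, and put $\mu=GM$. Its equation of motion is $\ddot a+\gamma\dot a=-\mu/a^2$. By \eqref{kin}, the measured radius $A=v^2a$ obeys
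\begin{equation}\label{acc}
A''=\frac{\Lambda_v}{3}A-\frac{\mu}{A^2}.
\end{equation}
We write $H=A'/A$ for the measured Hubble rate and $\varrho_m=3M/(4\pi A^3)$ for the measured density.

\subsection{Matter-dominated and accelerating regimes}

For $\alpha=2/3$, equation \eqref{acc} has the first integral
\begin{equation}\label{Fried}
H^2=\frac{8\pi G}{3}\varrho_m+\frac\Lambda3-\frac{\mathcal K}{A^2},
\end{equation}
with $\mathcal K$ an arbitrary constant. This is the Friedmann equation for dust, $\Lambda$ and curvature. For $\mathcal K=0$ and a big bang at $\tau=0$, the solution in the two sets of variables is
\begin{equation}\label{exact}
A=\Big(\frac{9\mu}{2}\Big)^{1/3}\Big[\tau_0\sinh\frac{T}{\tau_0}\Big]^{2/3},
\qquad
a=\Big(\frac{9\mu}{2}\Big)^{1/3}\Big[\tau\Big(1-\frac{\tau}{2\bar t}\Big)\Big]^{2/3}.
\end{equation}
The second form can be checked directly in $\ddot a+\dot a/[3(\bar t-\tau)]=-\mu/a^2$. This one solution covers the matter era, the transition and the de Sitter era, with $\Omega_\Lambda=\tanh^2(T/\tau_0)$. As $\tau\to\bar t$ the coordinate radius comes to rest while the rods continue to shrink, and an observer records exponential expansion.

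\subsection{Linear and nonlinear structure formation}
\label{Struct}

The fractional equations for inhomogeneous dust are (compare Ref.~\cite{R3})
\begin{equation}\label{EP}
\partial_\tau\rho+\nabla\!\cdot\!(\rho\mathbf u)=0,\qquad
\partial_\tau\mathbf u+(\mathbf u\cdot\!\nabla)\mathbf u+\gamma\mathbf u=-\nabla\varphi,\qquad
\nabla^2\varphi=4\pi G\rho .
\end{equation}
Define the measured fields
\begin{equation}
\varrho=\frac{\rho}{v^6},\qquad \mathbf U=\frac{\mathbf u}{v}+h\mathbf X,\qquad
W=\frac{\varphi}{v^2}-\frac{\Lambda_v}{6}|\mathbf X|^2 .
\end{equation}
The mass element is unchanged, $\varrho\,d^3X=\rho\,d^3r$. By \eqref{kin}, a fluid element moves with velocity $\mathbf U$ and acceleration $-\nabla_XW$. Using also $\nabla_X=v^{-2}\nabla$, we find that \eqref{EP} is equivalent to
\begin{equation}\label{EP2}
\partial_T\varrho+\nabla_X\!\cdot\!(\varrho\mathbf U)=0,\quad
\partial_T\mathbf U+(\mathbf U\cdot\!\nabla_X)\mathbf U=-\nabla_XW,\quad
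\nabla_X^2W=4\pi G\varrho-\Lambda_v .
\end{equation}
For $\alpha=2/3$ these are the full nonlinear equations of Newtonian structure formation in $\Lambda$CDM. The argument uses only the trajectories and the mass they carry. It therefore holds after shell crossing as well, for the Vlasov--Poisson system.

The density contrast $\delta$ is the same in both sets of variables. For corresponding initial data, all its correlation functions coincide with those of Newtonian $\Lambda$CDM. In particular, the linear equation is $\delta''+2H\delta'=4\pi G\varrho_m\delta$. On the background \eqref{exact} it has the standard growing mode $\delta\propto H\int_0^T(AH)^{-2}dT$ \cite{Heath}.

\subsection{Late-time regime for other orders}

For $\alpha\ge1$, equation \eqref{Lalpha} gives $\Lambda_v\le0$, so the measured expansion never accelerates. Now let $0<\alpha<1$. Consider the flat universe with a big bang at $\tau=T=0$, by which we mean that $\mathcal E\equiv A'^2/2-\mu/A$ tends to zero there. With $A$ as the independent variable, \eqref{acc} becomes
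\begin{equation}\label{sys}
\frac{dT}{dA}=\Big(\frac{A}{2\mu+2\mathcal EA}\Big)^{1/2},\qquad
\frac{d\mathcal E}{dA}=\frac{\Lambda_v(T)}{3}A .
\end{equation}
The right sides are continuous for $A\ge0$ and smooth in $(T,\mathcal E,\alpha)$ near the initial point. The solution thus exists, is unique and depends smoothly on $\alpha$. Since $\Lambda_v>0$, the energy $\mathcal E$ is positive and increasing, so $A'>0$. The inequality $A''\le\Lambda_vA/3$ excludes a divergence before $\tau=\bar t$.

Define the effective dark energy density by $H^2=\frac{8\pi G}{3}(\varrho_m+\varrho_\alpha)$, and its equation of state by $d\ln\varrho_\alpha/d\ln A=-3(1+w)$. From \eqref{sys},
\begin{equation}\label{w}
8\pi G\varrho_\alpha=\langle\Lambda_v\rangle\equiv\frac{1}{A^2}\int_0^{A}\Lambda_v\,2\tilde A\,d\tilde A,
\qquad
1+w=\frac23\Big(1-\frac{\Lambda_v}{\langle\Lambda_v\rangle}\Big).
\end{equation}

\medskip\noindent
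\emph{For $0<\alpha<1$, $w$ tends to $-1$ at the big bang. At every later time $w>-1$ if $\alpha<2/3$, and $w<-1$ if $\alpha>2/3$. As $\tau\to\bar t$, the matter fraction tends to zero and}
\begin{equation}\label{winf}
w\;\longrightarrow\;-\frac{1}{3(1-\alpha)}<-\frac13 .
\end{equation}

The first two claims follow from \eqref{w}. The function $\Lambda_v$ is continuous and positive at $\tau=0$. It is strictly decreasing for $\alpha<2/3$ and strictly increasing for $\alpha>2/3$.

To find the limit, put $s=-\ln x$, $\theta=dT/ds=\tau_0e^{(2-3\alpha)s}$ and $\beta=\theta H>0$. Then $\theta^2\Lambda_v/3=2\alpha(1-\alpha)$, and \eqref{acc} becomes
\begin{equation}\label{ric}
\frac{d\beta}{ds}=(2-2\alpha-\beta)(\beta+\alpha)-\zeta,\qquad \zeta\equiv\frac{\mu\theta^2}{A^3}.
\end{equation}
If $\alpha>2/3$, then $\theta\to0$ while $A$ increases. If $\alpha\le2/3$, then $T\to\infty$ and $\theta=O(T)$, while $A$ grows at least linearly because $A'>\sqrt{2\mathcal E}$. In both cases $\zeta\to0$.

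For $\beta>0$ outside any neighborhood of $2-2\alpha$, the first term in \eqref{ric} is bounded away from zero and drives $\beta$ toward that value. Hence $\beta\to2(1-\alpha)$. The matter fraction is $2\zeta/\beta^2$, which tends to zero. Moreover $\theta^2\langle\Lambda_v\rangle/3=\beta^2-2\zeta$, so $\Lambda_v/\langle\Lambda_v\rangle\to\alpha/[2(1-\alpha)]$. Substitution in \eqref{w} gives \eqref{winf}.

Near the special order, write $\alpha=2/3+\varepsilon$. At fixed $T$ we have $\Lambda_v\propto1+6\varepsilon T/\tau_0+O(\varepsilon^2)$. An integration by parts gives $T-\langle T\rangle=A^{-2}\int_0^TA^2dT$, which may be evaluated on \eqref{exact}. Thus
\begin{equation}\label{wlin}
1+w=-4\varepsilon J+O(\varepsilon^2),\qquad
J=\frac{\int_0^{T/\tau_0}\sinh^{4/3}\!z\,dz}{\sinh^{4/3}(T/\tau_0)}
=\frac37\sqrt{\Omega_\Lambda}\;{}_2F_1\Big(\frac12,1;\frac{13}{6};\Omega_\Lambda\Big).
\end{equation}
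At $\Omega_\Lambda=1$ we get $J=3/4$, in agreement with \eqref{winf}. At $\Omega_\Lambda=0.7$ the series gives $J\simeq0.45$, so $1+w_0\simeq-1.8\,\varepsilon$. The criterion $|1+w_0|\lesssim0.06$ used in Ref.~\cite{R1} then gives
\begin{equation}\label{range}
0.63\lesssim\alpha\lesssim0.70 .
\end{equation}
This range is only indicative, since the criterion comes from fits with constant $w$.

\subsection{Analysis of the solutions}

\begin{itemize}
\item The bounds on $\alpha$ in Refs.~\cite{R1,R3,R4} do not apply here. They treat the coordinates as measured quantities, and those of Refs.~\cite{R1,R4} also depend on an added potential.

\item Earlier results give an independent check of the map \eqref{map}. The matter-era solution of Ref.~\cite{R1} is $a^3=9\mu t^2/[2(4-3\alpha)]$. At $\alpha=2/3$ it has constant $A$ and $4\pi G\varrho_m=\Lambda$, so in measured variables it is the Einstein static universe. Its perturbations must therefore behave as $e^{\pm\sqrt\Lambda\,T}\propto t^{\mp2/\sqrt3}$. The exponents obtained directly in Ref.~\cite{R3} are $[2-3\alpha\pm\sqrt{(3\alpha-14)^2-96}\,]/6$, which indeed equal $\pm2/\sqrt3$ at $\alpha=2/3$.

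\item The time scale of the kernel is $\tau_0=2/(3H_0\sqrt{\Omega_\Lambda})$. This is about $11.7$~Gyr for $H_0=67.4$~km\,s$^{-1}$\,Mpc$^{-1}$ and $\Omega_\Lambda=0.685$ \cite{Planck}.

\item Although $\alpha=2/3$ is far from unity, it causes no measurable drag and no drift of $G$. Its only local effect is the usual $\Lambda$ force, of relative size about $10^{-22}$ for the orbit of the Earth.
\end{itemize}

\section{Constructing a unified kernel}
\label{Unified}

We now include radiation. Instead of adding a potential, we keep the action \eqref{S} and generalize the kernel.

\subsection{Arbitrary expansion histories}

\noindent
\emph{Let $A(T)$ be any smooth positive function on an open interval, and let $\mu>0$. There is a smooth positive kernel for which $A(T)$ is the measured radius of a dust ball of mass $\mu/G$ on the whole interval. The kernels with this property are exactly}
\begin{equation}\label{recon}
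v=\sqrt{Ay},\qquad d\tau=(Ay)^{-3/2}dT,
\end{equation}
\emph{where $y$ is a positive solution of the linear equation}
\begin{equation}\label{y}
(A^2y')'=\frac{\mu}{A}\,y .
\end{equation}

By \eqref{Lv} and \eqref{acc}, a kernel produces $A$ if and only if $b''/b=A''/A+\mu/A^3$. The substitution $b=Ay$ turns this condition into \eqref{y}. It remains to find a solution without zeros. Take $y=1$ and $y'=0$ at some time $T_1$. As long as $y>0$, the function $A^2y'$ is increasing, so it is negative before $T_1$ and positive after. Hence $y\ge1$ on the whole interval.

Monotonicity of $A$ was not used, so inflationary, bouncing and recollapsing histories are all included.

\subsection{Radiation, matter and $\Lambda$}

Normalize $A$ to unity today, and take the expanding solution of
\begin{equation}\label{full}
H^2=H_0^2\big(\Omega_rA^{-4}+\Omega_mA^{-3}+\Omega_\Lambda\big),\qquad \mu=\tfrac12H_0^2\Omega_m,
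\end{equation}
with $A(0)=0$. Here the three density parameters are positive and have their present values. Equation \eqref{acc} requires
\begin{equation}\label{Lfull}
\Lambda_v=3H_0^2\big(\Omega_\Lambda-\Omega_rA^{-4}\big).
\end{equation}

No single power law gives this cosmological term, even with the quadratic potential allowed by Section~\ref{Unique}. Infinite $T$ corresponds to $x\to0$ or $x\to\infty$, where \eqref{twopowers} has a finite positive limit only if $\alpha=1$ or $\alpha=2/3$. In both cases \eqref{twopowers} is bounded on finite intervals of $T$, whereas \eqref{Lfull} diverges at the big bang.

We therefore use \eqref{recon}, with the solution of \eqref{y} that equals one at the big bang:
\begin{equation}\label{series}
y=\sum_{j\ge0}y_j,\qquad y_0=1,\qquad
y_{j+1}(T)=\int_0^T\frac{dT_1}{A(T_1)^2}\int_0^{T_1}\frac{\mu\,y_j(T_2)}{A(T_2)}\,dT_2 .
\end{equation}
At early times $A^2\sim2H_0\sqrt{\Omega_r}\,T$, so $y_1=O(T^{1/2})$. At late times $A$ grows exponentially, so $y_1$ is bounded. Each $y_j$ is nondecreasing, which gives $y_{j+1}'\le y_j\,y_1'$. By induction, $y_j\le y_1^{\,j}/j!$. The series thus converges uniformly for $0\le T<\infty$. Its sum solves \eqref{y} and satisfies $1+y_1\le y\le e^{y_1}$.

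As $T\to0$ we have $v^4\sim2H_0\sqrt{\Omega_r}\,T$, so $\tau=\int_0^Tv^{-3}dT\sim4T/v^3$. As $T\to\infty$, the result of Section~\ref{dS} applies. Its first alternative holds because $b=Ay$ is increasing. We conclude the following.

\medskip\noindent
\emph{The complete history \eqref{full} is produced exactly, with Newton's potential alone, by the kernel \eqref{recon}, \eqref{series}. This kernel is defined on a finite interval $0<\tau<\bar t$, and}
\begin{equation}\label{ends}
v\sim\frac{H_0\sqrt{\Omega_r}}{2}\,\tau\quad(\tau\to0),\qquad\quad
v\sim\Big(\frac{\bar t-\tau}{\tau_0}\Big)^{-1/3}\quad(\tau\to\bar t),
\end{equation}
\emph{with $\tau_0=2/(3H_0\sqrt{\Omega_\Lambda})$.}
\medskip

The kernel has order $2$ at the big bang and order $2/3$ at the other end. Both transitions between epochs are exact, and no constants appear other than those in \eqref{full}. By Section~\ref{Struct}, the dust clusters at every order as it does in Newtonian $\Lambda$CDM with a smooth radiation background.

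\section{Summary and discussions}
\label{Concl}

We have shown that the fractional Newtonian action needs no added potential to give $\Lambda$CDM dynamics. In measured variables, the kernel of order $2/3$ is exactly a positive cosmological constant. The correspondence of Ref.~\cite{R1} holds for the background in separate limits. The present one holds for every solution, and covers linear growth, nonlinear clustering and bound systems. Among all orders $\alpha\ne1$, all central potentials and all changes of variables considered in Section~\ref{Unique}, it is the only one. The other orders $0<\alpha<1$ give evolving dark energy, with the phantom divide at $\alpha=2/3$. A more general kernel gives the full history with radiation.

The scope of these results has four limits.

First, we assume that the kernel multiplies the whole nonrelativistic Lagrangian, so that it acts on the instruments too. Some multifractional theories instead postulate rods and clocks that do not adapt to the measure \cite{Calcagni2}. With that postulate, Section~\ref{Unique} shows that no nonconstant kernel gives an exact correspondence.

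Second, the action does not describe light. Comparison with redshift data, as in \eqref{range}, assumes that the speed of light is constant in measured units. This is compatible with the action. A slow particle in the metric
\begin{equation}
ds^2=-\big(c^2+2\varphi/v^2\big)\,v^6d\tau^2+v^4d\mathbf r^2
\end{equation}
has the Lagrangian $-mc^2v^3+mv\,(|\dot{\mathbf r}|^2/2-\varphi)+O(c^{-2})$, whose first term does not affect the motion. For $\alpha=2/3$ and $\varphi=0$ this metric is de Sitter space. We make no claim about post-Newtonian effects or perturbations of the radiation.

Third, the kernel of Section~\ref{Unified} is reconstructed from the history it produces. Only the result for dust and $\Lambda$ follows from the original power law.

Fourth, the order $2/3$ fixes the sign and the constancy of $\Lambda$ but not its magnitude, which is set by the free scale $\tau_0$. Because the equivalence is exact, no Newtonian observation can distinguish this model from $\Lambda$CDM. A departure from $\alpha=2/3$ would be observable, through the equation of state \eqref{w}.

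\end{document}
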